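# A short proof of Evans's theorem on symplectomorphism groups of del Pezzo surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Evans determined the weak homotopy types of the homologically trivial symplectomorphism groups of the monotone 3-, 4- and 5-point blow-ups of $\mathbb{CP}^2$. We give one short proof of all three cases. After contracting some exceptional spheres, we use Gromov's two foliations as coordinates. In these coordinates a straight line joins any tame almost complex structure to an integrable one, and the blown-up points stay in general position along it.

## 1. Introduction

Let $\mathbb D_n$ be the blow-up of $\mathbb{CP}^2$ at $n$ points in general position, with an anticanonical Kähler form $\omega$. Let $G_n=\mathrm{Symp}_0(\mathbb D_n)$ be the group of symplectomorphisms acting trivially on integral homology. Let $\mathrm{Diff}^+(S^2,5)$ be the group of orientation-preserving diffeomorphisms of $S^2$ fixing each of five given points.

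**Theorem** (Evans [Ev]). *There are weak homotopy equivalences*
$$G_3\simeq T^2,\qquad G_4\simeq \ast,\qquad G_5\simeq \mathrm{Diff}^+(S^2,5).$$

**Previous work.** Gromov [Gr] treated $\mathbb{CP}^2$ and the monotone $S^2\times S^2$. Seidel [Se] showed that the moduli space $M_{0,5}$ of five points on a sphere is a homotopy retract of $BG_5$. Evans proved the theorem, and reports that Pinsonnault obtained it independently.

Evans lets $G_n$ act on a space of orthogonal configurations of symplectic spheres, proves that this space is weakly contractible, and analyses the stabiliser through a tower of fibrations. This requires a comparison of Stein structures and the computation of $\mathrm{Symp}_c(\mathbb C^*\times\mathbb C)$ and $\mathrm{Symp}_c(T^*\mathbb{RP}^2)$. The connecting maps are then computed case by case, and for $n=5$ they involve a Dehn twist in $\mathbb{RP}^2$. The later treatments that I know, such as [LLW, AKP1], allow non-monotone forms, but they either quote the theorem or again work with stabilisers of configurations.

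**What is new.** The contribution of this paper is the proof. We show directly that every $G_n$-bundle over a closed manifold is isomorphic to an explicit family of complex blow-ups (Proposition 3). The key observation is that, in Gromov's coordinates, general position follows from a *convex* condition on the almost complex structure: a fixed grid of curves should be holomorphic.

The proof uses no spaces of configurations, gauge groups, Stein manifolds or Dehn twists. It does not assume the homotopy type of the symplectomorphism group of any 4-manifold. It also gives the equivalences at the level of classifying spaces. Evans's separate results on Stein surfaces are neither used nor reproved.

**Borrowed ideas.** Straightening two foliations and then applying Moser's argument is Gromov's method [Gr]. The retraction in Section 5 for $n=5$ is Seidel's. Inflation is due to Lalonde and McDuff [LM], and we use only the elementary version for spheres of square zero found in Biran [Bi]. Varying the taming form of a fixed almost complex structure follows McDuff [Mc]; see also [AKP2, §3].

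## 2. Models and standard tools

### The surfaces

Fix $n\in\{3,4,5\}$ and put $k=n-1$, $X=\mathbb D_n$, $G=G_n$. Classically [Do, Ch. 8], $X$ is the blow-up $\pi:X\to\mathbb P^1\times\mathbb P^1$ at the first $k$ of the points $p_i=(x_i,y_i)$, where
$$p_1=(0,0),\qquad p_2=(\infty,\infty),\qquad p_3=(1,1),$$
$$p_4\in M_{0,5}=\{(x,y): x,y\in\mathbb C\setminus\{0,1\},\ x\ne y\}.$$
Every such blow-up is a del Pezzo surface.

We identify $H^2$ with $H_2$. Let $A$ and $B$ be the classes of $\{x=\text{const}\}$ and $\{y=\text{const}\}$, and let $E_1,\dots,E_k$ be the exceptional classes. Put
$$H=A+B,\qquad E=\sum E_i,\qquad c=c_1(X)=2H-E,$$
and normalise $[\omega]=c$.

The **grid** consists of the curves $\{x=x_i\}$ and $\{y=y_i\}$ for $i\le k$, together with the diagonal if $k\geq3$. Their proper transforms have classes
$$A_i=A-E_i,\qquad B_i=B-E_i,\qquad D=H-E_1-E_2-E_3 .$$

A **line class** is a class $L$ with $L^2=-1$ and $c\cdot L=1$. Examples are $E_i,A_i,B_i,D$. A **conic class** is a class $F$ with $F^2=0$ and $c\cdot F=2$. On a complex del Pezzo surface there are finitely many line classes, each represented by a unique smooth rational curve. Each conic class is the fibre class of a conic bundle.

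### Tools

We use the following textbook facts.

**(T1) Positivity and adjunction** [MS, §2.6]. In an almost complex 4-manifold, each intersection of two distinct simple $J$-spheres contributes positively to their intersection number. It contributes $1$ exactly when it is transverse. A simple $J$-sphere $C$ has $C^2\ge c_1(C)-2$, with equality exactly when it is embedded.

**(T2) Automatic transversality** ([HLS], [We, Ch. 2]). An embedded $J$-sphere of square $-1$ persists smoothly under small changes of $J$. An embedded $J$-sphere of square $0$ is a fibre of a smooth fibration of a neighbourhood by $J$-spheres over a disc, and this fibration also persists smoothly.

**(T3) Existence** [MS, Chs. 5, 7]. Let $J$ be tamed by a symplectic form on $X$ that is joined to $\omega$ by a path of symplectic forms. Then each line class contains a stable genus zero $J$-curve, and each conic class contains one through any given point. Indeed, the classical facts above show that the corresponding Gromov–Witten invariants equal $1$, and one applies deformation invariance and Gromov compactness.

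**(T4) Moser's argument with parameters.** A smooth bundle of closed symplectic manifolds with locally constant symplectic class is symplectically locally trivial. A smooth path of fibrewise symplectic forms in a fixed class is induced by a fibrewise isotopy.

**(T5) The Cayley transform** (Sévennec; see [Au]). Let $I$ be a complex structure compatible with a linear symplectic form. The formulas
$$\mu=(J+I)^{-1}(I-J),\qquad J=(1+\mu)I(1+\mu)^{-1}$$
identify the tame complex structures $J$ with the convex set of $I$-antilinear maps $\mu$ of norm less than $1$. So tame almost complex structures form a contractible space, and they can be glued using cut-off functions. The formulas also show that an $I$-complex subspace is $J$-complex if and only if it is $\mu$-invariant.

We also use the uniformisation of Riemann spheres, with its continuous and smooth dependence on parameters [AB, ES].

### Model bundles

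Put
$$Y=BT^2\ \ (n=3),\qquad Y=\text{point}\ \ (n=4),\qquad Y=M_{0,5}\ \ (n=5).$$
We define a map $r:Y\to BG$. For $n=4$ there is nothing to define.

For $n=5$, varying $p_4$ gives a family of del Pezzo surfaces over $Y$, with distinguished classes $A,B,E_i$. Choose fibrewise Kähler forms of class $c$. By (T4) this is a $G$-bundle, and $r$ is its classifying map.

For $n=3$, averaging and (T4) let us assume that $\omega$ is invariant under the torus $T^2$ rotating the two factors. Then $r$ is induced by the inclusion $T^2\subset G$. Concretely, a map to $BT^2$ classifies two complex line bundles $\Lambda,\Lambda'$. The associated $G$-bundle is the fibrewise blow-up of $(\Lambda\cup\infty)\times(\Lambda'\cup\infty)$ at $(0,0)$ and $(\infty,\infty)$.

A **model bundle** over $S$ is the family of blow-ups obtained in this way from a map $f:S\to Y$. It is classified by $r\circ f$.

## 3. Two lemmas

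**Lemma 1.** *Let $J$ be as in (T3), and suppose that $c\cdot C>0$ for every nonconstant $J$-sphere $C$. (This holds if $\omega$ tames $J$.)*

*(a) Each line class contains a unique $J$-sphere, and it is embedded. We call it a line and denote it by its class.*

*(b) Let $F$ be a conic class. Every point lies on an embedded $J$-sphere of class $F$ or on a line $L$ with $L\cdot F=0$. In particular, $F$ contains an embedded $J$-sphere.*

*Proof.* A stable curve of Chern number $1$ is a single simple sphere, so (a) follows from (T3) and (T1).

For (b), take a stable curve of class $F$ through the given point. If it is a single simple sphere, it is embedded by adjunction. Otherwise its image is the union of two intersecting, possibly equal, simple spheres $L,L'$ of Chern number $1$, with $F=L+L'$. Their squares are at least $-1$ by adjunction, and odd because $c$ is characteristic. Since $F^2=0$, this gives $L\ne L'$. Then $L\cdot L'\geq 1$, and
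$$0=L^2+L'^2+2L\cdot L'$$
forces $L^2=L'^2=-1$ and $L\cdot L'=1$. So both are lines orthogonal to $F$. The last claim holds because finitely many lines cannot cover $X$. ∎

Let $I$ be the complex structure of $\mathbb P^1\times\mathbb P^1$, and let $\sigma$ be a sum of area forms of area $1$ on the two factors. Call an almost complex structure $J$ on $\mathbb P^1\times\mathbb P^1$ **adapted** if

- $\sigma$ tames $J$,
- $J=I$ near $p_1,\dots,p_k$, and
- the curves of the grid are $J$-holomorphic.

By (T5), *the adapted structures form a convex set in the coordinate $\mu$*, and this set contains $I$. An adapted structure lifts to $X$, and we denote the lift by the same letter.

**Lemma 2.** *The lift of an adapted $J$ is tamed by a symplectic form of class $c$.*

*Proof.* We first find some taming form. Let $z$ be an affine coordinate centred at $p_i$, and let $\rho$ be a cut-off function equal to $1$ near $p_i$ and supported where $J=I$. The form $\frac{\sqrt{-1}}{2\pi}\partial\bar\partial(\rho\log|z|^2)$ extends smoothly across $E_i$. Near $E_i$ it is the pull-back of the Fubini–Study form by $z\mapsto[z]$, so it is semipositive there and positive on $TE_i=\ker d\pi$. Let $\theta$ be the sum of these $k$ forms. For small $\varepsilon\in(0,\frac12)$, the form
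$$\tau=\pi^*\sigma+\varepsilon\theta,\qquad [\tau]=H-\varepsilon E,$$
tames both $J$ and $I$. Since it tames $I$, a straight line of symplectic forms joins it to $\omega$.

Next we check the hypothesis of Lemma 1. The exceptional curves and the proper transforms of the grid curves are $J$-holomorphic and have Chern number $1$. Any other simple $J$-sphere $C$ meets them all nonnegatively. Writing $[C]=aA+bB-\sum m_iE_i$, this says
$$0\le m_i\le\min(a,b),\qquad\text{and}\quad m_1+m_2+m_3\le a+b\ \text{ if }k\ge3 .$$
Hence $\sum m_i\le\frac32(a+b)$. Also $a+b>0$, since $[C]\ne0$. Therefore
$$c\cdot C=2(a+b)-\sum m_i>0.$$

By Lemma 1 and (T2), each conic class $F$ is now the fibre class of a fibration $q$ of an open subset of $X$ by $J$-spheres over a disc. Orient the disc by the complex structure on the normal bundles of the fibres. Let $\beta\ge0$ be a compactly supported 2-form on the disc with integral $1$. Extended by zero, $q^*\beta$ is a closed form of class $F$ with $q^*\beta(v,Jv)\ge0$ for all $v$.

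The class $3H-2E$ is a sum of conic classes:
$$3H-2E=\begin{cases}A+B+2(H-E), & k=2,\\[2pt] \sum_{i<j}(H-E_i-E_j), & k=3,\\[2pt] (H+A-E)+(H+B-E), & k=4.\end{cases}$$
It is therefore represented by a closed form $\eta$ with $\eta(v,Jv)\geq0$. So $\tau+(1-2\varepsilon)\eta$ tames $J$, and its class is
$$(H-\varepsilon E)+(1-2\varepsilon)(3H-2E)=(2-3\varepsilon)\,c .$$
Divide by $2-3\varepsilon$. ∎

## 4. Every bundle is a model bundle

**Proposition 3.** *Every smooth bundle with fibre $(X,\omega)$ and structure group $G$ over a closed manifold $S$ is isomorphic, as a $G$-bundle, to a model bundle.*

*Proof.* All constructions below are made fibrewise and smoothly in $s\in S$, and we suppress $s$. Since $S$ is compact, the sizes of neighbourhoods can be chosen uniformly. Choose a fibrewise $\omega$-tame $J$. By Lemma 1 and (T2), its lines form smooth families over $S$.

**Step 1: contract the lines $E_i$.** Choose a $J$-invariant complement $N$ to $TE_i$ in $TX|_{E_i}$, and a complex connection on $N$. Its $(0,1)$-part makes $N$ a holomorphic line bundle of degree $-1$ over $E_i$. An exponential map carries the complex structure of the total space of $N$ to a neighbourhood of $E_i$ in $X$. This structure agrees with $J$ on $TX|_{E_i}$, so it is tame near $E_i$. The lines $E_i$ are disjoint, so by (T5) we may change $J$, keeping it tame, to equal this structure near each $E_i$. From now on, lines are taken with respect to the new $J$.

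The spaces $V=H^0(E_i,N^*)^*$ have constant dimension $2$, so they form a smooth vector bundle over $S$. The evaluation map $N\to V$ is the blow-up of $V$ at the origin. We may therefore contract each $E_i$ to a point $p_i$. This gives a smooth family of almost complex manifolds $(M,J)$, with holomorphic charts at the points $p_i$.

**Step 2: Gromov's coordinates.** A line class orthogonal to $A$ has the form $aA-\sum m_iE_i$ with $\sum m_i^2=1$ and $2a-\sum m_i=1$. So it is some $E_i$ or $A_i$. By (T1), embedded $J$-spheres of class $A$ miss all the $E_i$. The line $A_i$ meets $E_i$ once transversally and misses the other $E_j$, so it descends to an embedded sphere of class $A$ through $p_i$ and no other $p_j$.

By Lemma 1(b), every point of $M$ thus lies on an embedded $J$-sphere of class $A$. These spheres are disjoint by (T1), and they form a smooth foliation by (T2). The same holds for $B$. Each $A$-leaf meets each $B$-leaf exactly once, transversally.

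If $k=2$, let $\Sigma,\Sigma'\subset M$ be the images of $B_1,A_1$. If $k\ge3$, let $\Sigma=\Sigma'=\Delta$ be the image of the line $D$. This is an embedded $J$-sphere of class $A+B$ containing $p_1,p_2,p_3$, and it misses $p_4$ when $k=4$. In all cases each $A$-leaf meets $\Sigma$, and each $B$-leaf meets $\Sigma'$, exactly once and transversally. Projection along the leaves therefore gives a diffeomorphism
$$\Phi=(x,y):M\longrightarrow\Sigma\times\Sigma' .$$
Write $\Phi(p_i)=(x_i,y_i)$. The $x_i$ are distinct, and so are the $y_i$. For $k\ge3$, $\Phi$ maps $\Delta$ onto the diagonal. In particular $x_4\neq y_4$ when $k=4$.

The kernel of $dx$ is $J$-invariant, so $TM/\ker dx$ is a complex line bundle. Its identification with $x^*T\Sigma$ preserves orientation along $\Sigma$, hence everywhere. The same holds for $y$. So $\Phi^*\sigma$ tames $J$, where $\sigma$ is a sum of positive area forms of area $1$ on $\Sigma$ and $\Sigma'$.

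**Step 3: make the coordinates holomorphic near $p_i$.** Give $T_{x_i}\Sigma$ and $T_{y_i}\Sigma'$ the complex structures for which $dx$ and $dy$ are complex linear at $p_i$. These are positively oriented, so they extend to complex structures on $\Sigma$ and $\Sigma'$. For $k\ge3$, use the same structure on both copies of $\Delta$. This is possible because $x_i=y_j$ only when $i=j\le3$, and there both prescriptions equal $J|_{T\Delta}$.

Now uniformise. For $k\ge3$, identify $\Delta$ with $\mathbb P^1$ by sending $x_1,x_2,x_3$ to $0,\infty,1$. For $k=2$, identify $(\Sigma,x_1,x_2)$ canonically with $(\Lambda\cup\infty,0,\infty)$, where $\Lambda=T_{x_1}\Sigma$, and likewise for $\Sigma'$. The blow-ups of $\Sigma\times\Sigma'$ at the points $(x_i,y_i)$ then form a model bundle. The preimages under $\Phi$ of the grid curves are $J$-holomorphic.

Near $p_i$, express $x$ and $y$ in affine coordinates centred at $x_i$ and $y_i$, using the same coordinate for both if $p_i\in\Delta$. (For $k=2$ these coordinates take values in the line bundles $\Lambda^{\pm1},\Lambda'^{\pm1}$, on which we fix Hermitian metrics.) Composing the chart of Step 1 with a complex linear map gives $J$-holomorphic coordinates $(u,v)$ that agree with $(x,y)$ to first order at $p_i$.

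The holomorphic curves $\{x=0\}$ and $\{y=0\}$ are graphs $u=g(v)$ and $v=f(u)$, where $f$ and $g$ vanish to second order. Replace $(u,v)$ by $(u-g(v),\,v-f(u))$. If $p_i\in\Delta$, the holomorphic curve $\{x=y\}$ is now a graph $v=h(u)=u+O(u^2)$, and we further replace $u$ by $h(u)$. The new holomorphic coordinates still agree with $(x,y)$ to first order, and
$$x=0\Rightarrow u=0,\qquad y=0\Rightarrow v=0,\qquad x=y\Rightarrow u=v\ \ (\text{if }p_i\in\Delta).\tag{1}$$

Let $\chi$ be a compactly supported function on $\mathbb R$ equal to $1$ near $0$. Define $\Psi$ to be $\Phi$ away from the points $p_i$, and near each of them put
$$\Psi=(x,y)+\chi\big(|(x,y)|/\delta\big)\,\big((u,v)-(x,y)\big).$$
Since $(u,v)-(x,y)$ vanishes to second order, $\Psi-\Phi$ is $O(\delta)$ in $C^1$. So for small $\delta$, $\Psi$ is a diffeomorphism and $\Psi^*\sigma$ tames $J$. It is holomorphic near each $p_i$. By (1), it maps $\Phi^{-1}(C)$ into, and hence onto, $C$ for every grid curve $C$.

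Thus $\Psi_*J$ is adapted. Moreover, $\Psi$ lifts to a fibrewise diffeomorphism $\widetilde\Psi$ from our bundle to the model bundle, preserving the classes $A,B,E_i$.

**Step 4: follow the straight line.** Let $\mu$ be the Cayley coordinate of $\Psi_*J$. The structures $J_t$ with coordinate $t\mu$, for $0\le t\le1$, are adapted, with $J_0=I$ and $J_1=\Psi_*J$. By Lemma 2, the lift of each $J_t$ to each fibre of the model bundle is tamed by a symplectic form of class $c$.

Taming is an open condition, and the closed forms of class $c$ taming a given structure form a convex set. A partition of unity on $S\times[0,1]$ therefore gives a smooth family of fibrewise symplectic forms $\omega_t$ of class $c$ taming $J_t$. By the same convexity, straight lines of such forms join $\omega_0$ to the Kähler form of the model bundle, and $\omega_1$ to $\widetilde\Psi_*\omega$. By (T4), $\widetilde\Psi$ is isotopic to a fibrewise symplectomorphism. This map preserves $A,B,E_i$, so it is an isomorphism of $G$-bundles. ∎

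## 5. Proof of the theorem

We show that $r:Y\to BG$ is a weak homotopy equivalence. Take a CW model of $BG$, and choose a continuous family of tame almost complex structures on the universal $X$-bundle. Its lines vary continuously, and they define a map $m:BG\to Y$ as follows.

- For $n=3$, $m$ classifies the pair of complex line bundles formed by the tangent lines to $B_1$ and $A_1$ at their intersections with $E_1$.
- For $n=4$, $m$ is constant.
- For $n=5$, the lines $E_1,E_2,E_3,A_4,B_4$ are pairwise disjoint, and each meets $D$ once. Uniformise $D$ so that the first three intersection points are $0,\infty,1$. The last two give the value of $m$ in $M_{0,5}$.

Applied to a model bundle with its integrable structure, this recipe returns the data that define the bundle. Any two fibrewise tame structures are homotopic, so $m\circ r\simeq\mathrm{id}_Y$. In particular, $m$ is surjective on homotopy groups.

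For injectivity, let $\alpha:S^j\to BG$, with $j\ge1$, be such that $m\circ\alpha$ is null-homotopic. We may take the bundle classified by $\alpha$ to be smooth: approximate its clutching map by a smooth family of diffeomorphisms, and correct the approximation by Moser's argument. Proposition 3 gives $\alpha\simeq r\circ f$ for some $f:S^j\to Y$. Then
$$f\simeq m\circ r\circ f\simeq m\circ\alpha$$
is null-homotopic. So $\alpha$ is freely null-homotopic, and hence trivial in $\pi_j(BG)$. Both spaces are connected, so $m$ and $r$ are weak homotopy equivalences.

For $n=3$, it follows that the inclusion $T^2\subset G_3$ is a weak homotopy equivalence. For $n=4$, it follows that $G_4$ is weakly contractible.

For $n=5$, Smale's theorem [Sm] shows that the group of orientation-preserving diffeomorphisms of $S^2$ fixing $0,1,\infty$ is contractible. Evaluation at two further points makes this group a principal $\mathrm{Diff}^+(S^2,5)$-bundle over $M_{0,5}$. Hence
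$$BG_5\simeq M_{0,5}\simeq B\mathrm{Diff}^+(S^2,5),$$
and taking loop spaces gives $G_5\simeq\mathrm{Diff}^+(S^2,5)$. ∎

## References

[AB] L. Ahlfors, L. Bers, *Riemann's mapping theorem for variable metrics*, Ann. of Math. 72 (1960).

[AKP1] S. Anjos, J. Kędra, M. Pinsonnault, *Embeddings of symplectic balls into the complex projective plane*, arXiv:2307.00556.

[AKP2] S. Anjos, J. Kędra, M. Pinsonnault, *Embedding more than 8 symplectic balls in $\mathbb{CP}^2$*, arXiv:2605.24161.

[Au] M. Audin, *Symplectic and almost complex manifolds*, in Holomorphic Curves in Symplectic Geometry, Progr. Math. 117, Birkhäuser, 1994.

[Bi] P. Biran, *Connectedness of spaces of symplectic embeddings*, Int. Math. Res. Not. (1996); arXiv:dg-ga/9603008.

[Do] I. Dolgachev, *Classical Algebraic Geometry: A Modern View*, Cambridge University Press, 2012.

[ES] C. Earle, A. Schatz, *Teichmüller theory for surfaces with boundary*, J. Differential Geom. 4 (1970).

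[Ev] J. D. Evans, *Symplectic mapping class groups of some Stein and rational surfaces*, J. Symplectic Geom. 9 (2011), 45–82; arXiv:0909.5622.

[Gr] M. Gromov, *Pseudo holomorphic curves in symplectic manifolds*, Invent. Math. 82 (1985).

[HLS] H. Hofer, V. Lizan, J.-C. Sikorav, *On genericity for holomorphic curves in four-dimensional almost-complex manifolds*, J. Geom. Anal. 7 (1997).

[LLW] J. Li, T.-J. Li, W. Wu, *Symplectic $(-2)$-spheres and the symplectomorphism group of small rational 4-manifolds, II*, arXiv:1911.11073; *Symplectic Torelli groups of rational surfaces*, arXiv:2212.01873.

[LM] F. Lalonde, D. McDuff, *The classification of ruled symplectic 4-manifolds*, Math. Res. Lett. 3 (1996).

[Mc] D. McDuff, *Symplectomorphism groups and almost complex structures*, in Essays on Geometry and Related Topics, Monogr. Enseign. Math. 38, 2001.

[MS] D. McDuff, D. Salamon, *$J$-holomorphic Curves and Symplectic Topology*, 2nd ed., Amer. Math. Soc., 2012.

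[Se] P. Seidel, *Lectures on four-dimensional Dehn twists*, in Lecture Notes in Math. 1938, Springer, 2008; arXiv:math/0309012.

[Sm] S. Smale, *Diffeomorphisms of the 2-sphere*, Proc. Amer. Math. Soc. 10 (1959).

[We] C. Wendl, *Holomorphic Curves in Low Dimensions*, Lecture Notes in Math. 2216, Springer, 2018.
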